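\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\Ho{\mathsf{H}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\tP{\widetilde P}
\def\tG{\widetilde\Gamma}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Homology of groups of piecewise projective homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homology of Monod's groups $H(A)$ of piecewise projective homeomorphisms of the line, and of the finitely presented groups $G_0$ and $G$ of Lodha and Moore. We express it, in all degrees, in terms of the loop space of an explicit complex. For $G_0$ and $G$, the $n$th homology group is free abelian of rank $3\cdot 2^{n-1}$ for all $n\ge1$. For every subring $A$ of $\rr$ we describe the maximal proper quotient of $H(A)$, a problem left open by Burillo, Lodha and Reeves. When $A$ is a field, the answer involves the Witt ring of $A$. For $H=H(\rr)$ we obtain $H/H''\iso\Aff(\rr)\times\Aff(\rr)\times\rr$, and we list all the normal subgroups of $H$.
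\end{abstract}

\maketitle

\section*{Introduction}

Monod \cite{Monod} attached to each subring $A$ of $\rr$ a group $H(A)$ of piecewise projective homeomorphisms of the line. He showed that these groups have no non-abelian free subgroups, and that they are non-amenable when $A\ne\zz$. Inside $H=H(\rr)$, Lodha and Moore \cite{LM} found finitely presented groups $G_0$ and $G$ with the same two properties.

Burillo, Lodha and Reeves \cite{BLR} proved that each of these groups has a smallest non-trivial normal subgroup, which is simple and is either the first or the second derived subgroup. This reduces the normal subgroup structure to that of a single abelian or metabelian quotient. They computed the abelianizations of $G_0$ and $G$ from presentations, and left the quotients of $H(A)$ undetermined.

For Thompson's group $F$ the abelianization is the first term of a complete calculation. Brown and Geoghegan \cite{BG} showed that $\Ho_n(F)\iso\zz^2$ for all $n\ge1$, where $\Ho_n$ denotes integral homology. Ghys and Sergiescu \cite{GS} showed that $F'$ has the homology of the loop space $\Omega S^3$. Here we carry out the corresponding calculation for the groups of Monod and of Lodha and Moore. The missing quotients come from its degree one part.

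Let $\Gamma=PSL_2(A)$, and let $\tG$ be its preimage in the universal cover of $PSL_2(\rr)$. All groups are given the discrete topology. Let $x$ range over representatives of the $\Gamma$-orbits of fixed points of hyperbolic elements of $\Gamma$. Each stabilizer $\Gamma_x$ lifts canonically to $\tG$. Writing $*$ for the join, put
$$
X_A=\Big(B\tG\cup\bigcup_x\Cone(B\Gamma_x)\Big)\vee\bigvee_x\,(B\Gamma_x*B\Gamma_x),
\qquad C(A)=\Ho_2(X_A).
$$
Let $H_c(A)$ be the compactly supported subgroup of $H(A)$. Let $\Aff(A)$ be the group of maps $t\mapsto u^2t+r$ with $u\in A^\times$ and $r\in A$.

\begin{thm1}
Let $A$ be a subring of $\rr$.
\begin{enumerate}
\item $H_c(A)$ has the homology of $\Omega X_A$, and the simple group $H_c(A)'$ has the homology of the universal cover of $\Omega X_A$.
\item If $A^\times\neq\{\pm1\}$, then $H(A)$ has the homology of $B\Aff(A)\times B\Aff(A)\times\Omega X_A$, and
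$$H(A)/H(A)''\iso\Aff(A)\times\Aff(A)\times C(A).$$
\item If $A^\times=\{\pm1\}$, then $H(A)$ has the homology of the pullback of the free loop fibration of $X_A$ to the classifying space of the translation group $A$, and $H(A)/H(A)'\iso A\times C(A)$.
\item There is an exact sequence
$$\bigoplus_x\Ho_2(\Gamma_x)\to\Ho_2(\tG)\to C(A)\to\bigoplus_x\Ho_1(\Gamma_x)\to\Ho_1(\tG)\to0.$$
\item If $A$ is a field, this becomes
$$0\to I^2_0(A)\to C(A)\to\bigoplus_x\Ho_1(\Gamma_x)\to0,$$
where $I_0^2(A)$ consists of the classes of signature zero in the square of the fundamental ideal of the Witt ring of $A$.
\end{enumerate}
\end{thm1}

The map from $C(A)$ to $\bigoplus_x\Ho_1(\Gamma_x)$ adds up the jumps of a homeomorphism at its breakpoints. For $A=\rr$ it is an isomorphism, and we get $H/H''\iso\Aff(\rr)\times\Aff(\rr)\times\rr$ and $H/H'\iso\rr^3$. For $A=\qq$ there are characters which neither the jumps nor the germs at infinity detect: the abelianization of $H(\qq)$ contains an infinite elementary abelian $2$-group. We also find that Milnor's conjecture on Lie groups made discrete, in the case of the universal cover of $PSL_2(\rr)$, is equivalent to the acyclicity of $H$ with finite coefficients.

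For the finitely presented groups the complex is a wedge of three spheres.

\begin{thm2}
Let $X=S^2\vee S^3\vee S^3$.
\begin{enumerate}
\item Both $G_0$ and $G$ have the homology of $S^1\times S^1\times\Omega X$. Thus
$$\Ho_n(G_0)\iso\Ho_n(G)\iso\zz^{3\cdot2^{n-1}}\qquad\text{for all }n\ge1.$$
\item The homology of the simple group $G_0'$ is free abelian, with Poincar\'e series $1/(1-3t^2-2t^3)$. In particular its Schur multiplier is $\zz^3$.
\item $G/G''\iso BS(1,2)\times BS(1,2)\times\zz$.
\end{enumerate}
\end{thm2}

The strategy comes from foliation theory. The relation between groups of compactly supported maps of the line and loop spaces is due to Mather \cite{Mather}, and Section \ref{sec:loop} follows the approach of Segal \cite{Segal}. Greenberg \cite{Gr1} constructed the classifying space of a transitive pseudogroup with isolated singularities from that of the non-singular pseudogroup and from groups of germs. The joins above first appear in his work, and the pseudogroup underlying $H(\rr)$ falls within his setting. He treated the $C^1$ piecewise projective pseudogroup in \cite{Gr2}, and Ghys and Sergiescu \cite{GS} applied this circle of ideas to Thompson's groups. We need a version in which breakpoints are confined to an invariant set with any number of orbits, and we prove one directly in Sections \ref{sec:loop} and \ref{sec:class}. The calculations of Sections \ref{sec:LM} and \ref{sec:Monod} are, to our knowledge, new.

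\section{Background}\label{sec:background}

Maps are composed from right to left. Throughout, $\Gamma$ is a subgroup of $PSL_2(\rr)$ containing $PSL_2(\zz)$, and $P$ is a non-empty $\Gamma$-invariant subset of the circle $\rr\cup\{\infty\}$ all of whose points have non-trivial stabilizer. Let $H(\Gamma,P)$ be the group of homeomorphisms of the circle which fix $\infty$ and are piecewise in $\Gamma$, with finitely many breakpoints, all in $P$. Let $H_c(\Gamma,P)$ consist of the elements which are the identity near $\infty$. Monod's group $H(A)$ is the case where $\Gamma=PSL_2(A)$ and $P$ is the set $P_A$ of fixed points of its hyperbolic elements.

Let $L$ be the universal cover of the circle. We fix an identification of $L$ with a real line, and write $z$ for the positive generator of the deck group. Let $\tG$ be the group of all lifts of elements of $\Gamma$, and let $\tP\subset L$ be the preimage of $P$. An element of $\tG$ is determined by its restriction to any open interval. For $x\in\tP$, the stabilizer $N_x$ of $x$ in $\tG$ projects isomorphically to the stabilizer in $\Gamma$ of the image of $x$. Put
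$$N=\langle N_x : x\in\tP\rangle,$$
choose a set $T$ of representatives for the $N$-orbits in $\tP$, and define
$$
Y=BN\cup\bigcup_{x\in T}\Cone(BN_x),\qquad X(\Gamma,P)=Y\vee\bigvee_{x\in T}(BN_x*BN_x).
$$
The space $Y$ is simply connected by van Kampen's theorem, and a join of two connected spaces is $2$-connected. So $X(\Gamma,P)$ is simply connected.

An increasing homeomorphism between open intervals of $L$ is \emph{admissible} if it is piecewise in $N$, with finitely many breakpoints, all in $\tP$. If it is given by $f_-$ and $f_+$ immediately to the left and right of $x$, its \emph{jump} at $x$ is $f_-^{-1}f_+\in N_x$. For $j\in N_x$, let $h_x^j$ be the map which is the identity to the left of $x$ and equals $j$ to the right.

For an open interval $U\subset L$, let $K(U)$ be the group of admissible homeomorphisms of $L$ with compact support in $U$. Fix consecutive lifts $\alpha$ and $\omega=z\alpha$ of $\infty$. Lifting to $(\alpha,\omega)$ identifies $H_c(\Gamma,P)$ with $K(\alpha,\omega)$. Indeed, the first piece of a lift is the identity and successive pieces differ by jumps, so all the pieces lie in $N$.

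\begin{lem}\label{flex}
Let $U\subset V$ be open intervals of $L$, and let $I\subset U$ be a compact interval.
\begin{enumerate}
\item If $f$ is admissible near $I$ and $f(I)\subset U$, then $f$ agrees near $I$ with an element of $K(U)$.
\item If $J\subset V$ is compact, then some $c\in K(V)$ is the identity near $I$ and satisfies $c(J)\subset U$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove (1) for $U=L$. Near $I$ we have $f=g\,h_{x_1}^{j_1}\cdots h_{x_n}^{j_n}$, where $g\in N$, the points $x_1<\dots<x_n$ are the breakpoints, and the $j_i$ are the jumps. An element $j\in N_x$ fixes all the points $z^mx\in\tP$. Cutting off at two such points, we see that $j$ and $h_x^j$ agree on any given compact set with elements of $K(L)$. This property passes to products, and $N$ is generated by the groups $N_x$.

Next we prove (2) for $V=L$. We claim that for $p<q$ in $L$, the group $K(p,+\infty)$ moves $q$. We may assume that $p>z^{-1}q$. Take a non-trivial element of $\Gamma$ fixing a point of $P$. It has at most two fixed points, and a high power of a suitable parabolic in $PSL_2(\zz)$ moves them into the image of $(p,q)$. After conjugating, we obtain $x\in\tP\cap(p,q)$ and $j\in N_x$ with $jq\ne q$. Cutting off $j$ outside $[x,zx]$ proves the claim.

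It follows that every orbit of $K(p,+\infty)$ in $(p,+\infty)$ has infimum $p$. Taking $p\in U$ to the right of $I$, we can push the part of $J$ beyond $p$ into $U$. The left side is symmetric.

For (1) in general, let $b\in K(L)$ agree with $f$ near $I$. Choose $c\in K(L)$ which is the identity near the convex hull of $I\cup f(I)$ and moves the support of $b$ into $U$. Then $cbc^{-1}$ is the required element. For (2) in general, apply (1) in $V$ to the element of $K(L)$ already found and to the convex hull of $I\cup J$.
\end{proof}

A \emph{homology equivalence} is a map inducing isomorphisms on integral homology.

\begin{lem}\label{stab}
For non-empty open intervals $U\subset V$, the inclusion $K(U)\to K(V)$ is a homology equivalence.
\end{lem}

\begin{proof}
A chain in the bar complex of $K(V)$ involves finitely many elements, so it is supported in a compact set. By Lemma \ref{flex}(2), any cycle is conjugate in $K(V)$ to a cycle of $K(U)$. This gives surjectivity. If a cycle supported in $I\subset U$ bounds a chain supported in $J\subset V$, then conjugation by the element $c$ of that lemma fixes the cycle and moves the chain into $K(U)$.
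\end{proof}

We use the following facts about classifying spaces of small categories. Directed posets and cofiltered categories are contractible. By Quillen's Theorem A \cite{Q}, a functor $p\colon\cE\to\cC$ is a homotopy equivalence if all the comma categories $p/I$, or all the comma categories $I\backslash p$, are contractible. Suppose for instance that a group acts on a directed poset. The \emph{transport category} has the elements of the poset as objects, and its morphisms $I\to J$ are the group elements $g$ with $gI\le J$. By Theorem A, its functor to the group is a homotopy equivalence.

We also use the homology version of Quillen's Theorem B. If every morphism $I'\to I$ of $\cC$ induces a homology equivalence $I\backslash p\to I'\backslash p$, then the canonical map from $B(I\backslash p)$ to the homotopy fibre of $Bp$ over $I$ is a homology equivalence. This is Quillen's argument with the homology fibrations of \cite[Proposition 4]{MS} in place of quasi-fibrations; see also \cite{Moe}.

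For a contravariant functor $M$ from $\cC$ to abelian groups, $\Ho_*(\cC;M)$ is the homology of the usual complex
$$C_n=\bigoplus_{I_0\to\dots\to I_n}M(I_n).$$
We write $(f_1,\dots,f_n;m)$ for the element $m$ in the summand indexed by the successive arrows $f_1,\dots,f_n$. This homology commutes with direct sums and takes short exact sequences to long ones. If $M=\zz S$ is freely generated by a set-valued functor $S$, it is the homology of the \emph{category of elements} of $S$, whose objects are the pairs $(I,s)$ with $s\in S(I)$.

\section{The loop space}\label{sec:loop}

Let $\cC$ be the following category. Its objects are the compact intervals of $L$, including single points. A morphism $I\to J$ is the germ along $I$ of an admissible map $f$ with $f(I)\subset J$.

Let $I=[x,y]$ with $x<y$, and let $i\colon\{x\}\to I$ and $k\colon\{y\}\to I$ be the inclusions. The group $K(x,y)$ lies in $\Aut(I)$, and its elements satisfy $hi=i$ and $hk=k$. So $i$ and $k$ define two null-homotopies of $BK(x,y)\to B\cC$. Together they give a map $\sigma$ from $BK(x,y)$ to the space of paths in $B\cC$ from $\{y\}$ to $\{x\}$. We identify this space with $\Omega B\cC$.

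\begin{prop}\label{loop}
The map $\sigma\colon BK(x,y)\to\Omega B\cC$ is a homology equivalence.
\end{prop}

\begin{proof}
Let $\cE$ have the same objects as $\cC$. A morphism $J\to J'$ of $\cE$ is the germ along $(-\infty,\max J]$ of an admissible map $h$ which is the identity near $-\infty$ and satisfies $h(J)\subset J'$. Restriction is a functor $p\colon\cE\to\cC$.

Step 1: $\cE$ is contractible. Let $\cE_1$ have the points of $L$ as objects. A morphism $b\to b'$ is the germ along $(-\infty,b]$ of an admissible map $h$ which is the identity near $-\infty$ and satisfies $h(b)\le b'$. Two parallel morphisms agree after restriction to a point far enough to the left, so $\cE_1$ is cofiltered. The comma category over $b$ of the functor $\max\colon\cE\to\cE_1$ is equivalent, by $(J,h)\mapsto h(J)$, to the directed poset of compact intervals in $(-\infty,b]$. Theorem A applies.

Step 2: the comma categories of $p$. An object of $J\backslash p$ is a pair $(J',f)$, where $f\colon J\to J'$ is a morphism of $\cC$. The inclusions $(f(J),f)\to(J',f)$ form a natural transformation. It deforms $J\backslash p$ onto the full subcategory of pairs with $f(J)=J'$. This subcategory is a groupoid, and it is connected by Lemma \ref{flex}(1). The automorphism group of $(f(J),f)$ is $K(-\infty,\min f(J))$.

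In these terms, the functor induced by a morphism $e\colon J_1\to J$ is the inclusion
$$K(-\infty,\min J)\to K(-\infty,\min e(J_1)).$$
This is a homology equivalence by Lemma \ref{stab}. So the map from $B(\{y\}\backslash p)$ to the homotopy fibre $\Phi$ of $Bp$ over $\{y\}$ is a homology equivalence.

Step 3: identification of the map. The group $K(x,y)$ acts on the object $(I,k)$ of $\{y\}\backslash p$. Under the deformation of Step 2 this action becomes the inclusion $K(x,y)\to K(-\infty,y)$. Hence $BK(x,y)\to\Phi$ is a homology equivalence.

A point of $\Phi$ consists of a point $e\in B\cE$ and a path from $\{y\}$ to its image in $B\cC$. The identity $hi=i$ also holds in $\cE$, so $i$ contracts $BK(x,y)\to B\cE$ to the vertex $\{x\}$. Sliding along this contraction deforms $BK(x,y)\to\Phi$ to the map $\sigma$, with values in the subspace where $e=\{x\}$. By Step 1, the inclusion of this subspace in $\Phi$ is a homotopy equivalence.
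\end{proof}

\section{The classifying space}\label{sec:class}

In this section we identify $B\cC$ with $X(\Gamma,P)$. Let $\cI(U)$ denote the poset of compact intervals in a subset $U$ of $L$. Let $\cC^0\subset\cC$ be the subcategory of germs without breakpoints. It is the transport category of $N$ acting on $\cI(L)$, so $B\cC^0\simeq BN$.

For $x\in\tP$, define $\cC_x^0\subset\cC_x$ in the same way as $\cC^0\subset\cC$, with the pair $(N,\tP)$ replaced by $(N_x,\{x\})$. These are subcategories of $\cC$, and $B\cC_x^0\simeq BN_x$.

\begin{lem}\label{join}
We have $B\cC_x\simeq BN_x*BN_x$, and the inclusion $B\cC_x^0\to B\cC_x$ is null-homotopic.
\end{lem}

\begin{proof}
Let $\cU_-$, $\cU_+$ and $\cO$ be the full subcategories of $\cC_x$ on the intervals which lie strictly to the left of $x$, lie strictly to the right of $x$, and contain $x$. Unions below denote full subcategories. No chain of morphisms meets both $\cU_-$ and $\cU_+$. So $B\cC_x$ is the union of $B(\cU_-\cup\cO)$ and $B(\cU_+\cup\cO)$ along $B\cO$.

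Let $\lambda_\pm\colon\cU_\pm\cup\cO\to N_x$ record the element of $N_x$ used on the given side of $x$. Both $\cO$ and $\cU_\pm$ are transport categories of directed posets. Hence $(\lambda_-,\lambda_+)\colon\cO\to N_x\times N_x$ and $\lambda_\pm\colon\cU_\pm\to N_x$ are homotopy equivalences.

Let $\cO^\circ\subset\cO$ consist of the intervals with $x$ in their interior, and consider the inclusions
$$\cU_-\subset\cU_-\cup\cO^\circ\subset\cU_-\cup\cO.$$
For the first, the comma category over $I$ is equivalent to the directed poset $\cI(I\cap(-\infty,x))$. For the second, the comma category under $I$ has an initial object if $I\in\cU_-$. If $I\in\cO$, it is equivalent to the directed poset of intervals in $\cO^\circ$ containing $I$. So both inclusions are homotopy equivalences, and so is $\lambda_-$ on $\cU_-\cup\cO$. The same holds for $\lambda_+$.

Therefore $B\cC_x$ is homotopy equivalent to the double mapping cylinder of the two projections $BN_x\times BN_x\to BN_x$, which is the join. The inclusion $\cU_-\to\cC_x^0$ is a homotopy equivalence, and $B\cU_-$ corresponds to one end of the join. The inclusion of an end in a join is null-homotopic.
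\end{proof}

The set $\tP$ is dense, so we cannot separate its points by an open cover. The next lemma replaces excision. Call a contravariant functor $M$ \emph{locally zero} if for each $m\in M(I)$ there is $\delta>0$ such that $m$ restricts to zero on every subinterval of $I$ of length less than $\delta$.

\begin{lem}\label{local}
If $M$ is locally zero, then $\Ho_*(\cC;M)=0$. The same holds for $\cC_x$.
\end{lem}

\begin{proof}
Let $Q_{I,\delta}$ be the quotient of $\zz\Hom(-,I)$ by the span of the morphisms whose image has length less than $\delta$. It is locally zero by uniform continuity. Taking images identifies its homology with that of the pair $(\cI(I),\cI_\delta(I))$, where $\cI_\delta(I)$ consists of the intervals of length less than $\delta$.

The poset $\cI(I)$ has a greatest element. We check that $\cI_\delta(I)$ is contractible too. It is the directed union of its subposets of intervals with endpoints in $E$, where $E\subset I$ is a finite set whose consecutive points are less than $\delta$ apart. Such a subposet contains the zigzag formed by the points of $E$ and the intervals between consecutive points. The part of the zigzag below any given interval is contractible, so the subposet is contractible by Theorem A. Thus $Q_{I,\delta}$ has zero homology.

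A locally zero $M$ is a quotient of a direct sum of functors $Q_{I,\delta}$, and the kernel $M'$ is again locally zero. Hence $\Ho_0(\cC;M)=0$ and $\Ho_n(\cC;M)\iso\Ho_{n-1}(\cC;M')$ for $n\ge1$. Induction on $n$ finishes the proof, which applies without change to $\cC_x$.
\end{proof}

Let $\cG\subset\cC$ be the full subcategory on the points of $\tP$. It is a groupoid with components indexed by $T$, and $\Aut(x)=N_x\times N_x$. For a contravariant functor $M$ on $\cG$, define a functor on $\cC$ by
$$M^\sharp(I)=\bigoplus_{x\in\tP\cap I}M(x).$$
A morphism $e\colon J\to I$ sends the summand at $x$ to the summand at $e^{-1}(x)$ if $x\in e(J)$, and to zero otherwise. The same construction applied to $(N_x,\{x\})$ and the module $M(x)$ gives a functor $M_x^\sharp$ on $\cC_x$.

\begin{lem}\label{sharp}
For every $M$, the natural map
$$\bigoplus_{x\in T}\Ho_*(\cC_x;M_x^\sharp)\to\Ho_*(\cC;M^\sharp)$$
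is an isomorphism. Moreover $\Ho_1(\cC;M^\sharp)\iso\bigoplus_{x\in T}M(x)_{N_x\times N_x}$. The class of $m\in M(x)$ is represented by $(k;m)-(i;m)$, where $i$ and $k$ are the inclusions of the left and right endpoints of any interval with $x$ in its interior.
\end{lem}

\begin{proof}
Suppose first that $M=\zz\Hom_\cG(-,x)$ with $x\in T$. Let $\Emb(I,U)$ be the set of germs along $I$ of admissible maps taking $I$ into $U$. The category of elements of $\Emb(-,U)$ is equivalent to $\cI(U)$. Sending $f$ to its germ at $f^{-1}(x)$ defines a surjection
$$\zz\Emb(-,L)\big/\zz\Emb(-,L\setminus\{x\})\to M^\sharp.$$
Its kernel is locally zero. To see this, take a finite combination of maps $f$ which lies in the kernel. A short enough subinterval contains at most one of the points $f^{-1}(x)$. The maps with the same germ at that point agree along the subinterval, so they cancel, and the remaining maps miss $x$ there.

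By Lemma \ref{local}, $\Ho_*(\cC;M^\sharp)$ is the homology of the pair $(\cI(L),\cI(L\setminus\{x\}))$. This is $\zz$, concentrated in degree one. For every germ $m\in\Hom_\cG(x',x)$, the cycle $(k;m)-(i;m)$ represents the generator given by crossing $x$ from left to right. The same calculation applies to $\cC_x$, and $M$ vanishes at the other points of $T$. This proves the lemma for this $M$.

A general $M$ has a resolution by direct sums of these functors. The constructions $M^\sharp$ and $M^\sharp_x$ are exact and preserve direct sums. So both sides in degree $n$ are the homology in degree $n-1$ of the coinvariants of the resolution, and the natural map induces the identity. The description of the cycles follows by naturality.
\end{proof}

Let $S(I)=N\backslash\Emb(I,L)$, where $N$ acts by postcomposition, and let $s\in S(I)$ denote the class of the inclusion. The functor $I\mapsto(I,s)$ is an equivalence from $\cC^0$ to the category of elements of $S$. So if $D$ is the kernel of the augmentation $\zz S\to\zz$, then
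\begin{equation}\label{rel}
\Ho_{n+1}(B\cC,B\cC^0)\iso\Ho_n(\cC;D).
\end{equation}
For $x\in\tP$, the jump identifies $S(x)$ with $N_x$, on which $(a,b)\in N_x\times N_x$ acts by $j\mapsto a^{-1}jb$. So $D(x)$ is the augmentation ideal of $\zz N_x$, and its group of coinvariants is $\Ho_1(N_x)$.

\begin{prop}\label{class}
There is a homotopy equivalence $X(\Gamma,P)\to B\cC$ extending $BN\simeq B\cC^0\to B\cC$.
\end{prop}

\begin{proof}
Restriction to points gives a map $D\to(D|_\cG)^\sharp$. It is onto, since the maps $h_x^j$ realize any single jump. An element of its kernel involves finitely many breakpoints. It vanishes on each subinterval containing at most one of them, because on such an interval the classes in $S$ which occur are determined by their jumps at that point. By Lemma \ref{local},
\begin{equation}\label{Dsharp}
\Ho_*(\cC;D)\iso\Ho_*(\cC;(D|_\cG)^\sharp).
\end{equation}
The isomorphisms \eqref{rel} and \eqref{Dsharp} hold for $\cC_x$ as well, compatibly with the inclusion in $\cC$ and with the same module $D(x)$. Lemma \ref{sharp} now shows that
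$$\bigoplus_{x\in T}\Ho_*(B\cC_x,B\cC_x^0)\to\Ho_*(B\cC,B\cC^0)$$
is an isomorphism. Thus the homotopy pushout of
$$B\cC^0\longleftarrow\coprod_{x\in T}B\cC_x^0\longrightarrow\coprod_{x\in T}B\cC_x$$
maps to $B\cC$ by a homology equivalence. By Lemma \ref{join}, this pushout is $X(\Gamma,P)$.

Any morphism of $\cC$ can be extended to a slightly larger interval and then restricted to a point which is not a breakpoint. So the morphisms of $\cC^0$ generate the fundamental groupoid of $B\cC$, and $\pi_1(B\cC^0)\to\pi_1(B\cC)$ is onto. This map factors through the trivial group $\pi_1X(\Gamma,P)$. Both spaces are therefore simply connected, and Whitehead's theorem applies.
\end{proof}

\section{Germs and commutators}\label{sec:germs}

Write $X=X(\Gamma,P)$, $H_c=H_c(\Gamma,P)$ and $C=\Ho_2(X)$. The two previous sections give the first assertion of the following theorem.

\begin{thm}\label{compact}
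There is a homology equivalence $\sigma\colon BH_c\to\Omega X$. It lifts to a homology equivalence from $BH_c'$ to the universal cover of $\Omega X$. In particular $H_c/H_c'\iso C$ and $\Ho_2(H_c')\iso\pi_3(X)$.
\end{thm}

\begin{proof}
We have $H_c/H_c'\iso\pi_1(\Omega X)\iso C$. So $\sigma$ is a map of fibrations over $BC$, with fibres $BH_c'$ and the universal cover of $\Omega X$. The group $C$ acts trivially on the homology of the second fibre, since $\Omega X$ is a connected $H$-space.

It also acts trivially on the homology of the first. Take $h\in H_c$ and a cycle of $H_c'$, both supported in a compact interval $I$. By Lemma \ref{flex}(2), some $c\in H_c$ moves $I$ off itself. Then $h$ and $hch^{-1}c^{-1}\in H_c'$ conjugate the cycle in the same way. Zeeman's comparison theorem \cite{Z} now shows that the map of fibres is a homology equivalence.
\end{proof}

If $y$ lies in the $N$-orbit of $x\in T$, conjugation in $N$ identifies $\Ho_1(N_y)$ canonically with $\Ho_1(N_x)$. Adding the jumps at all breakpoints therefore gives a map
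$$\jmath\colon H_c\to\bigoplus_{x\in T}\Ho_1(N_x).$$

\begin{prop}\label{sequence}
The map $\jmath$ is a homomorphism, and there is an exact sequence
$$\bigoplus_{x\in T}\Ho_2(N_x)\to\Ho_2(N)\to H_c/H_c'\xrightarrow{\ \jmath\ }\bigoplus_{x\in T}\Ho_1(N_x)\to\Ho_1(N)\to0$$
in which the two maps to $\Ho_*(N)$ are induced by inclusion.
\end{prop}

\begin{proof}
By Lemma \ref{sharp} and \eqref{Dsharp}, we have $\Ho_1(\cC;D)\iso\bigoplus_{x\in T}\Ho_1(N_x)$. The sequence $0\to D\to\zz S\to\zz\to0$ thus gives an exact sequence
$$\Ho_2(N)\to\Ho_2(B\cC)\xrightarrow{\ \partial\ }\bigoplus_{x\in T}\Ho_1(N_x)\to\Ho_1(N)\to0.$$
By Proposition \ref{class}, the first map has the same kernel as $\Ho_2(N)\to\Ho_2(Y)$. This kernel is the sum of the images of the groups $\Ho_2(N_x)$. It remains to identify the next two maps, up to sign.

Let $i$ and $k$ be the inclusions of the endpoints of $[\alpha,\omega]$. The class in $\Ho_2(B\cC)$ which corresponds under $\sigma$ to $h\in H_c$ is that of $(k,h)-(i,h)$. Its lift $(k,h;s)-(i,h;s)$ has boundary $(k;m)-(i;m)$, where $m=h^*s-s$. The component of $m$ at a point with jump $j$ is $j-1$. By Lemma \ref{sharp}, $\partial$ sends this class to $\jmath(h)$.

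Finally, $j\in N_x$ is represented by $(k;m)-(i;m)$ with $m=(h_x^j)^*s-s$, on an interval around $x$. This is a loop of four edges in the category of elements of $S$. Under the equivalence with $\cC^0$, three of the edges become inclusions and the fourth becomes $j$. So the loop represents the class of $j$ in $\Ho_1(N)$.
\end{proof}

Now suppose that $\infty\in P$. Lifting identifies $H(\Gamma,P)$ with the group of restrictions to $[\alpha,\omega]$ of admissible maps fixing both endpoints. The germs at the endpoints give a homomorphism
$$\rho\colon H(\Gamma,P)\to N_\alpha\times N_\omega\iso\Gamma_\infty\times\Gamma_\infty$$
with kernel $H_c$. It is onto. Indeed, by Lemma \ref{flex}(1) an element of $N_\alpha$ or $N_\omega$ agrees near an interior point with an element of $H_c$, and the two can be spliced at that point. For a subgroup $Q$ of $\Gamma_\infty\times\Gamma_\infty$, put $H_Q=\rho^{-1}(Q)$.

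\begin{thm}\label{germs}
If $\infty\in P$, there is a homology equivalence $BH_Q\to BQ\times\Omega X$, and $H_Q/H_c'\iso Q\times C$.
\end{thm}

\begin{proof}
Extend each element of $H_Q$ beyond $\alpha$ and $\omega$ without breakpoints. This embeds $H_Q$ in the automorphism group of $[\alpha,\omega]$ in $\cC$. The inclusions of the endpoints are natural transformations. They give a homotopy between the two maps $BH_Q\to B\cC$ defined by the germs at $\omega$ and at $\alpha$. These maps factor through $B\cC_\omega^0$ and $B\cC_\alpha^0$, whose inclusions in $B\cC$ are null-homotopic by Lemma \ref{join}.

Concatenating the three homotopies gives a map $\tau\colon BH_Q\to\Omega B\cC$. Its restriction to $BH_c$ is $\sigma$, concatenated with two fixed paths. So $(B\rho,\tau)$ is a map over $BQ$ which is a homology equivalence on homotopy fibres. By the Serre spectral sequence it is a homology equivalence.

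On fundamental groups, $\tau$ gives a homomorphism $\tau_*\colon H_Q\to C$ which extends the abelianization of $H_c$. Hence $(\rho,\tau_*)$ maps $H_Q$ onto $Q\times C$, with kernel $H_c'$.
\end{proof}

Let $\sigma_1$ and $\sigma_2$ be the lifts with fixed points of $t\mapsto t+1$ and $t\mapsto t/(1-t)$. The preimage of $PSL_2(\zz)$ in $\tG$ is the braid group $B_3$ with these standard generators, and $z=(\sigma_2\sigma_1\sigma_2)^2$. The inclusion $\langle\sigma_1\rangle\to B_3$ is a homology equivalence. So for $\Gamma=PSL_2(\zz)$ and $P=\qq\cup\{\infty\}$, the space $Y$ is contractible and $X\simeq S^1*S^1=S^3$. By an observation of Thurston (see \cite{CFP}), the group $H(\Gamma,P)$ is then $F$, and we recover the results of \cite{BG} and \cite{GS} quoted in the introduction.

\section{Homology for $G_0$ and $G$}\label{sec:LM}

A \emph{Farey interval} is an interval obtained from $[-\infty,0]$ or $[0,\infty]$ by repeated subdivision at mediants. For such an interval $J$, let $m\in PSL_2(\zz)$ take $[0,\infty]$ to $J$. Let $y_J$ be the map $t\mapsto m(2m^{-1}(t))$ on $J$ and the identity elsewhere. These are the generators $y_{\mathtt s}$ of \cite{LM} with $\mathtt s$ non-empty, viewed as maps of the line. The group $G$ is generated by Thurston's copy of $F$ and all the $y_J$. The group $G_0$ is generated by $F$ and the $y_J$ with $J$ bounded.

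In this section $\Gamma$ is generated by $PSL_2(\zz)$ and $t\mapsto2t$, and $P=\qq\cup\{\infty\}$. By the Smith normal form, $\Gamma$ consists of the maps given by integer matrices whose determinant is a power of $2$. The stabilizer $\Gamma_\infty$ is the group $BS(1,2)$ of maps $t\mapsto2^nt+r$ with $r\in\zz[1/2]$.

\begin{lem}\label{full}
We have $G=H(\Gamma,P)$ and $G_0=H_Q$, where $Q\iso\zz^2$ is the group of pairs of integer translations.
\end{lem}

\begin{proof}
The generators of $G$ and $G_0$ lie in the stated groups. Conversely, let $h\in H(\Gamma,P)$. Divide the line into Farey intervals on each of which $h$ is given by a primitive integer matrix.

Consider one of these intervals $J$ whose matrix $M$ has determinant $2^n$ with $n\ge1$. Modulo $2$, the matrix $M$ has rank one. The primitive vectors representing the two endpoints of $J$ and its mediant reduce to the three non-zero vectors of $(\zz/2)^2$. After splitting $J$ at the mediant if necessary, we may therefore assume that its endpoints are represented by a basis $v,w$ of $\zz^2$ with $Mv\equiv0\pmod2$. One of $y_J^{\pm1}$ is given on $J$ by the linear map $v\mapsto v/2$, $w\mapsto w$. Precomposing with it replaces $M$ by an integer matrix of determinant $2^{n-1}$, and changes nothing outside $J$.

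Doing this on every such interval lowers the largest determinant which occurs. After finitely many rounds we reach an element of $F$, so $h\in G$. If $h\in H_Q$, then the two unbounded intervals have determinant one. Only bounded intervals are used, and $h\in G_0$.
\end{proof}

\begin{prop}\label{wedge}
$X(\Gamma,P)\simeq S^2\vee S^3\vee S^3$.
\end{prop}

\begin{proof}
The group $N$ contains $\sigma_1$, $\sigma_2$ and a lift of $t\mapsto2t$. So $N=\tG$, and it is transitive on $\tP$. The stabilizer $BS(1,2)$ has the homology of a circle. The join is therefore a simply connected homology $3$-sphere, and is homotopy equivalent to $S^3$. It remains to show that $Y\simeq S^2\vee S^3$.

Let $\Delta$ be the kernel of the augmentation $\zz\tP\to\zz$. For a subgroup $E\le N$, put $R_n(E)=\Ho_{n-1}(E;\Delta)$. By Shapiro's lemma there is an exact sequence
$$\dots\to\bigoplus_x\Ho_n(E_x)\to\Ho_n(E)\to R_n(E)\to\bigoplus_x\Ho_{n-1}(E_x)\to\cdots,$$
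where $x$ runs over representatives of the $E$-orbits in $\tP$. The groups $R_*(N)$ are the reduced homology groups of $Y$.

The action of $\Gamma$ on the barycentric subdivision of the $2$-adic tree \cite{Serre} gives the splitting
$$\Gamma=PSL_2(\zz)*_{\Gamma_0(2)}\Gamma_0(2)^+.$$
Here $\Gamma_0(2)^+$ is generated by the congruence subgroup $\Gamma_0(2)$ and the involution $t\mapsto-1/(2t)$. Taking preimages, we get $N=B_3*_{E_0}E_1$. We treat the three groups in turn.

The group $B_3$ has one orbit on $\tP$, with stabilizer $\langle\sigma_1\rangle$. So $R_*(B_3)=0$.

The group $\Gamma_0(2)$ has two cusps, whose stabilizers are generated by the images of $\sigma_1$ and $u=\sigma_2^2$. It is generated by these two images, subject only to their product having order two. In $B_3$ we have $(\sigma_1u)^2=z$. Hence
$$E_0=\langle\sigma_1,u\mid(\sigma_1u)^2=(u\sigma_1)^2\rangle.$$
This is a torsion-free one-relator group, so its presentation complex is aspherical. We find that $\Ho_1(E_0)$ is free abelian on $\sigma_1$ and $u$, and that $\Ho_2(E_0)\iso\zz$. Therefore $R_1(E_0)\iso R_2(E_0)\iso\zz$, and the other groups $R_n(E_0)$ vanish.

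The group $\Gamma_0(2)^+$ is the Hecke group $\zz/2*\zz/4$. It has one cusp, with stabilizer generated by the image of $\sigma_1$. Let $p$ be the lift of the involution with $p^2=z$, and put $q=p\sigma_1^{-1}$. The images of $p$ and $q$ generate the two free factors. The map $q$ has no fixed points, agrees with $p$ at $\alpha$, and satisfies $q\le p$. So its translation number, normalized to be $1$ for $z$, lies in $(0,1/2]$ and must equal $1/4$. Hence
$$E_1=\langle p,q\mid p^2=q^4\rangle,\qquad\sigma_1=q^{-1}p.$$
This group has no homology above degree one. In $\Ho_1(E_1)$ the class of $\sigma_1$ generates an infinite cyclic subgroup of index two. So $R_1(E_1)\iso\zz/2$, and the other groups $R_n(E_1)$ vanish.

The Mayer--Vietoris sequence with coefficients in $\Delta$ now gives
$$R_3(N)\iso\zz,\qquad R_2(N)\iso\ker(\zz\to\zz/2)\iso\zz,$$
and $R_n(N)=0$ for $n>3$. A simply connected complex with this homology is homotopy equivalent to a $2$-sphere with a $3$-cell attached by a map of degree zero. So $Y\simeq S^2\vee S^3$.
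\end{proof}

\begin{proof}[Proof of Theorem 2]
By the Bott--Samelson theorem, $\Ho_*(\Omega X)$ is the free associative ring on generators of degrees $1$, $2$ and $2$. It is free abelian, with Poincar\'e series $1/(1-t-2t^2)$. Both $\zz^2$ and $BS(1,2)^2$ have the homology of a torus. By Theorem \ref{germs} and Lemma \ref{full}, the homology of $G_0$ and of $G$ is free abelian with Poincar\'e series
$$\frac{(1+t)^2}{1-t-2t^2}=\frac{1+t}{1-2t}=1+\sum_{n\ge1}3\cdot2^{n-1}t^n.$$
This proves (1).

Theorem \ref{germs} also gives $G_0/H_c'\iso\zz^3$, so $G_0'=H_c'$. The space $\Omega X$ is an $H$-space with fundamental group $\zz$, so it is homotopy equivalent to the product of $S^1$ and its universal cover. Part (2) follows from Theorem \ref{compact}, since $(1+t)(1-t-2t^2)=1-3t^2-2t^3$.

Finally, $G/H_c'\iso BS(1,2)^2\times\zz$ is metabelian, so $G''\le H_c'$. The group $H_c'=G_0'$ is non-abelian and simple by \cite{BLR}, hence perfect. So $G''=H_c'$, which proves (3).
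\end{proof}

It follows that every finite presentation of $G_0$ or $G$ has at least three more relators than generators. Part (3) gives $G'/G''\iso\zz[1/2]^2$. This corrects the value $\zz^2$ stated in \cite[Section 3]{BLR}: conjugating $t\mapsto t+1$ by $y_{[0,\infty]}$ produces an element of $G'$ with germ $t\mapsto t+1/2$ at $+\infty$.

\section{Homology for $H(A)$}\label{sec:Monod}

Now let $\Gamma=PSL_2(A)$ and $P=P_A$. We use the following results of \cite[Section 4]{BLR}. The group $H_c(A)'$ is simple, and it lies in every non-trivial normal subgroup of $H(A)$. If $A^\times\ne\{\pm1\}$, then $\infty\in P_A$ and $H_c(A)'=H(A)''$. Otherwise $\infty\notin P_A$ and $H_c(A)'=H(A)'$.

\begin{lem}\label{Nall}
We have $N=\tG$, and hence $X(\Gamma,P_A)=X_A$.
\end{lem}

\begin{proof}
Both $\sigma_1$ and $\sigma_2^{-1}$ map each lift of $[0,\infty]$ into itself. So $\sigma_1\sigma_2^{-1}$ and $\sigma_1^2\sigma_2^{-1}$ have fixed points. They lift hyperbolic elements, of traces $3$ and $4$, so they lie in $N$. It follows that $N$ contains $B_3$, and in particular $z$.

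Thus $N$ is the preimage of a subgroup of $\Gamma$ which contains $PSL_2(\zz)$ and all hyperbolic elements. Any element of $\Gamma$ becomes hyperbolic after multiplication by a suitable element of $PSL_2(\zz)$: first make its lower left entry non-zero, and then compose with a large integer translation. So this subgroup is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem 1, parts (1)--(4)]
Since $\Gamma_\infty=\Aff(A)$, parts (1), (2) and (4) are Theorem \ref{compact}, Theorem \ref{germs} and Proposition \ref{sequence}.

Suppose that $A^\times=\{\pm1\}$. Each element of $H(A)$ is then given by the same translation near both ends of the line, so $H(A)=H_c(A)\rtimes A$. The quotient by $H_c(A)'=H(A)'$ is abelian, so it is $C(A)\times A$.

Embed $H(A)$ in $\Aut([\alpha,\omega])$ as in the proof of Theorem \ref{germs}. The inclusions of the endpoints and the morphism $z\colon\{\alpha\}\to\{\omega\}$ are natural transformations. Together they give a homotopy from the composite $BH(A)\to BA\to B\cC$ to itself, that is, a map from $BH(A)$ to the pullback of the free loop fibration. On the fibres over $BA$ it is $\sigma$. By the Serre spectral sequence it is a homology equivalence, which proves (3).
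\end{proof}

For part (5) we need a fact about $SL_2$ of a field. A pair of commuting elements of a group determines a class in its second homology, namely the image of the fundamental class of $\zz^2$. Let $I^2(k)$ be the square of the fundamental ideal of the Witt ring of an infinite field $k$. The Witt class is a surjection
$$w\colon\Ho_2(SL_2(k))\to I^2(k),$$
natural in $k$. Its kernel is generated by the classes of commuting pairs, and pairs of diagonal matrices suffice. See Dymara and Januszkiewicz \cite[Theorem 10.1 and its proof]{DJ}, and also Mazzoleni \cite{Maz}. For $k\subset\rr$, the group $I^2_0(k)$ is the kernel of $I^2(k)\to I^2(\rr)\iso\zz$.

\begin{proof}[Proof of Theorem 1, part (5)]
Let $A$ be a field. The group $\tG$ is generated by the lifts with fixed points of parabolic elements, since parabolics generate $\Gamma$ and $z\in\langle\sigma_1,\sigma_2\rangle$. Each of these lifts is a commutator in a conjugate of $N_\alpha\iso\Aff(A)$. So $\tG$ is perfect. By part (4), it remains to identify the cokernel of $\bigoplus_x\Ho_2(N_x)\to\Ho_2(\tG)$ with $I_0^2(A)$.

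The group $\tG$ is a perfect central extension of $SL_2(A)$ by $\langle z^2\rangle\iso\zz$. This gives an exact sequence
$$0\to\Ho_2(\tG)\to\Ho_2(SL_2(A))\xrightarrow{\ e\ }\zz\to0,$$
natural in $A$. Commuting elements of $SL_2(\rr)$ have commuting lifts. So for $A=\rr$ the map $e$ factors through a surjection $I^2(\rr)\to\zz$, which must be an isomorphism. By naturality, for every subfield $A$ we have
$$\Ho_2(\tG)=w^{-1}(I_0^2(A)).$$

We claim that the images of the groups $\Ho_2(N_x)$ generate $\ker w$. A point of $P_A$ outside $A\cup\{\infty\}$ is quadratic over $A$. Its stabilizer also fixes the conjugate point, so it is abelian, and its second homology is generated by commuting pairs.

The remaining points form one orbit. Its stabilizer $N_\alpha$ maps isomorphically to the group of upper triangular matrices in $SL_2(A)$ with positive diagonal. The map $t\mapsto4t$ acts on the rational vector space $\Ho_q(A)$, for $q\ge1$, as multiplication by $4^q$. By the Hochschild--Serre spectral sequence, $N_\alpha$ has the same homology as its diagonal subgroup.

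So all the images lie in $\ker w$, and they contain the classes of all pairs of positive diagonal matrices. The class of the pair $(-1,g)$ depends homomorphically on $g\in SL_2(A)$, so it vanishes because $SL_2(A)$ is perfect. By bilinearity we obtain the classes of all diagonal pairs. This proves the claim, and the cokernel is $w^{-1}(I_0^2(A))/\ker w\iso I_0^2(A)$.
\end{proof}

We finish with the three basic rings. For $h\in H$, let $\rho_\pm(h)\in\Aff(\rr)$ be its germs at $\pm\infty$, let $\ell_\pm(h)$ be the logarithms of their slopes, and put
$$J(h)=\sum_{t\in\rr}\log\frac{h'(t^+)}{h'(t^-)}.$$
By the chain rule $J$ is a homomorphism. It is not determined by the germs at infinity, since $J(y_{[0,1]})=\log4$.

\begin{cor}\label{real}
The map $(\rho_-,\rho_+,J)$ induces an isomorphism
$$H/H''\iso\Aff(\rr)\times\Aff(\rr)\times\rr,$$
and $(\ell_-,\ell_+,J)$ induces an isomorphism $H/H'\iso\rr^3$.

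The non-trivial normal subgroups of $H$ correspond bijectively to the pairs $(E,W)$, where $E\subset\{-,+\}$ and $W$ is a subgroup of $\rr^E\times\rr$. The subgroup given by $(E,W)$ consists of the elements $h$ such that $\rho_\epsilon(h)=1$ for $\epsilon\notin E$ and $\big((\ell_\epsilon(h))_{\epsilon\in E},J(h)\big)\in W$.
\end{cor}

\begin{proof}
For $A=\rr$ there is one orbit of breakpoints, and the logarithm of the derivative at $x$ identifies $\Ho_1(N_x)$ with $\rr$. Under this identification $\jmath=J$. Since $I_0^2(\rr)=0$, the map $J$ is the abelianization of $H_c(\rr)$. The two isomorphisms follow.

Every non-trivial normal subgroup of $H$ contains $H''$. Suppose that a normal subgroup of $H/H''$ projects non-trivially to one of the affine factors. Taking commutators with that factor, we see that it contains a non-trivial translation of that factor. By conjugation it contains all of them. Let $E$ record the factors for which this happens, and let $W$ be the image modulo their translations. This gives the stated correspondence.
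\end{proof}

\begin{cor}
The abelianization of $H(\zz)$ is free abelian of countably infinite rank. The abelianization of $H(\qq)$ is the direct sum of such a group and a countably infinite elementary abelian $2$-group.
\end{cor}

\begin{proof}
For $A=\zz$ we have $\tG=B_3$, which has the homology of a circle. The stabilizers are infinite cyclic. There are infinitely many orbits, because every real quadratic field contains points of $P_\zz$. Apply parts (3) and (4) of Theorem 1.

For $A=\qq$, each $\Ho_1(N_x)$ embeds in the multiplicative group of positive elements of a real number field, so it is free abelian. The group $\Ho_1(\Aff(\qq))$ has infinite rank. Hence the sequence in part (5) splits. By the Hasse--Minkowski theorem, the Clifford invariant identifies $I_0^2(\qq)$ with the group of Brauer classes of rational quaternion algebras which split over $\rr$. This is a countably infinite elementary abelian $2$-group. Now apply part (2).
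\end{proof}

Milnor \cite{Milnor} conjectured that making a Lie group discrete does not change the homology of its classifying space with finite coefficients. The universal cover of $PSL_2(\rr)$ is contractible, so in this case the conjecture says that the discrete group is $\zz/p$-acyclic for every prime $p$.

\begin{cor}
Milnor's conjecture holds for the universal cover of $PSL_2(\rr)$ if and only if $H$ is $\zz/p$-acyclic for every prime $p$.
\end{cor}

\begin{proof}
The group $\Aff(\rr)$ is an extension of rational vector spaces, so it is $\zz/p$-acyclic. Thus $X_\rr$ has the mod $p$ homology of $B\tG$, and $H$ has the mod $p$ homology of $\Omega X_\rr$. By the Serre spectral sequence, a simply connected space is $\zz/p$-acyclic exactly when its loop space is.
\end{proof}

We do not settle that conjecture. For a general ring $A$, Theorem 1 reduces the computation of $C(A)$ to the first two homology groups of $\tG$ and of its point stabilizers. We have carried this out only for fields and for $\zz$.

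\end{document}
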